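\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pn}{\stackrel{P}{\longrightarrow}}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathbb R}

\title{A short proof of the limit theorem for volatility model checks\\ under microstructure noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The goodness-of-fit tests of Vetter and Dette for the volatility of a noisily observed diffusion rest on the weak convergence of a pre-averaged process to a conditionally Gaussian limit. We give a short, self-contained proof of this theorem. One elementary maximal inequality controls both the remainder terms and the conditional variances, and one application of the martingale central limit theorem then gives functional convergence. There are no big and small blocks and no separate proof of tightness, and the drift and the volatility need no path regularity. The proof also shows that a centring term has to be deleted from the printed description of the limit.

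\medskip\noindent
\emph{Keywords:} goodness-of-fit test; martingale approximation; microstructure noise; pre-averaging; stable convergence
\end{abstract}

\section{Introduction}\label{sec1}

Prices and hedges computed from a diffusion model depend on the form assumed for its volatility, and several tests are available to compare that form with data (see, e.g., A\"{\i}t-Sahalia~\cite{ait}, Corradi and White~\cite{corr} or Dette and Podolskij~\cite{dp}). At very high frequencies the observed increments consist mostly of microstructure noise (see Zhang \emph{et al.}~\cite{zma}), and tests built from squared increments break down. Vetter and Dette~\cite{vd} obtained valid tests by means of the pre-averaging method of Podolskij and Vetter~\cite{pv} and Jacod \emph{et al.}~\cite{jlmpv}. Their main result, Theorem~1 of~\cite{vd}, is a functional limit theorem for the process from which the test statistics are computed.

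The only proof of this theorem known to us is the original one. It follows~\cite{jlmpv} in cutting the sample into big and small blocks, expands each squared pre-averaged increment into six terms, and lets first the sample size and then the ratio of the block lengths tend to infinity. Several estimates are imported from~\cite{jlmpv}, and tightness is a separate step. For the pre-averaged estimator of integrated volatility itself, Koike~\cite{koike13,koike17} works instead with a direct martingale approximation, a device that also appears in Zhang~\cite{zhang} and goes back to Gordin~\cite{gordin}. Koike allows far more general sampling times than we do. However, he imposes H\"older-type conditions on the drift and the volatility, and his estimator carries no random weights, so his results do not cover the test process.

To see the difficulty, consider a typical ingredient of that process,
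\[
\frac1n\sum_k f\Bigl(\frac kn,\hat X_{k/n}\Bigr)\,\hat\sigma^2_{k/n}.
\]
The estimates $\hat X_{k/n}$ of the price and $\hat\sigma^2_{k/n}$ of the squared volatility come from the same window of about $\sqrt n$ observations, and neighbouring windows overlap. Moreover, the error of $\hat X_{k/n}$ has order $n^{-1/4}$, which is exactly the rate in the limit theorem. We handle all of this with one rule. An average of terms attached to such windows is $o_p(n^{-1/4})$ as soon as the terms tend to zero, \emph{at any speed}, and their conditional means are $o(n^{-1/4})$. Thus only first-order expansions are needed, and the only bias computation beyond It\^o's isometry is a first and a third moment of linear forms in independent variables. What remains is a quadratic form, which becomes a martingale when its terms are grouped by their latest variable. The inequality behind the rule also identifies the limit of its conditional variance.

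The individual tools are known. The martingale step is the one just credited to Koike and his predecessors. Freezing the coefficients and using the smallness of odd moments is the method of Barndorff-Nielsen \emph{et al.}~\cite{bgjps}. Splitting an overlapping sum into residue classes is standard in this field (see Jacod and Protter~\cite{jp}). Our contribution is an arrangement of these tools in which little else is required. Apart from textbook stochastic calculus and Lebesgue's differentiation theorem, we quote only Jacod's general central limit theorem for martingale arrays, which is also used in~\cite{vd}.

Sections~\ref{sec2} and~\ref{sec3} recall the testing problem, the assumptions and the estimators. Section~\ref{sec4} states the theorem and explains a necessary correction to its printed form. The complete proof is given in the Appendix.

\section{The testing problem}\label{sec2}

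Let $W$ be a Brownian motion on a filtered space $(\Omega,\F,(\F_t)_{t\ge0},P)$ satisfying the usual conditions, and let
\begin{equation}\label{model}
X_t=X_0+\int_0^ta_s\dd s+\int_0^t\sigma_s\dd W_s,\qquad t\in[0,1].
\end{equation}
Given functions $h=(\sigma_1^2,\dots,\sigma_d^2)^T$ of time and state, the hypothesis $H_0$ says that $\sigma_t^2=\theta^Th(t,X_t)$ for some $\theta\in\R^d$. Put
\begin{align*}
B_t^0&=\int_0^t\sigma_s^2\dd s, & B_t&=\int_0^th(s,X_s)\dd s,\\
C&=\int_0^1h(s,X_s)\,\sigma_s^2\dd s, & D&=\int_0^1h(s,X_s)h(s,X_s)^T\dd s.
\end{align*}
Following Dette and Podolskij~\cite{dp}, one measures departures from $H_0$ by
\begin{equation}\label{N}
N_t=B_t^0-B_t^TD^{-1}C.
\end{equation}
This is the integrated residual of the $L^2[0,1]$ projection of $\sigma^2$ onto the span of the paths $\sigma_i^2(\cdot,X_\cdot)$, so it vanishes under $H_0$. We do not assume $H_0$ in what follows.

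\section{Assumptions and estimators}\label{sec3}

The data are $Z_{i/n}=X_{i/n}+U_{i/n}$ for $i=0,\dots,n$. We make the following assumptions.
\begin{itemize}
\item[(i)] The processes $a$ and $\sigma$ are progressively measurable, and their paths are almost surely bounded on $[0,1]$.
\item[(ii)] The noise variables $U_{i/n}$ are defined on an extension of the space and are independent of~$\F$. They are i.i.d., with a fixed law having mean zero, variance $\omega^2>0$ and finite moments of all orders.
\item[(iii)] The function $h$ is twice continuously differentiable on $[0,1]\times\R$, and $D$ is almost surely invertible.
\end{itemize}
These conditions are weaker than those of~\cite{vd}, where $a$ is predictable and locally bounded, $\sigma$ is c\`adl\`ag, the noise has a compactly supported density, and $E|\det D|^{-\beta}<\infty$ for some $\beta>0$.

The estimators are exactly those of~\cite{vd}. The window length $m=m_n$ satisfies
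\begin{equation}\label{kappa}
m/\sqrt n=\kappa+o(n^{-1/4}),\qquad\kappa>0.
\end{equation}
The weight function $g\colon\R\to\R$ is continuous, not identically zero, vanishes outside $(0,1)$, and is piecewise $C^1$ with piecewise Lipschitz derivative. Write $g_j=g(j/m)$ and, for $y\in[0,1]$,
\begin{gather*}
\phi_1(y)=\int_y^1g'(x)g'(x-y)\dd x,\qquad \phi_2(y)=\int_y^1g(x)g(x-y)\dd x,\\
\psi_i=\phi_i(0),\qquad \Phi_{ij}=\int_0^1\phi_i(y)\phi_j(y)\dd y .
\end{gather*}
For any process $V$ let $\Delta_iV=V_{i/n}-V_{(i-1)/n}$ and $\overline V_k=\sum_{j=1}^mg_j\Delta_{k+j}V$. The price and the squared volatility are estimated locally by
\begin{equation}\label{local}
\hat X_{k/n}=\frac1m\sum_{j=1}^mZ_{(k+j)/n},\qquad
\hat\sigma^2_{k/n}=\frac1{\kappa\psi_2}\Bigl(n^{1/2}\,\overline Z_k^{\,2}-\frac{\psi_1}{\kappa}\hat\omega^2\Bigr),
\end{equation}
where $\hat\omega^2=(2n)^{-1}\sum_{i=1}^n(\Delta_iZ)^2$. For a function $f$ of time and state we set
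\begin{equation}\label{IJ}
\hat I_t(f)=\frac1n\sum_{k=1}^{\lfloor nt\rfloor-m}f\Bigl(\frac kn,\hat X_{k/n}\Bigr),\qquad
\hat J_t(f)=\frac1n\sum_{k=1}^{\lfloor nt\rfloor-m}f\Bigl(\frac kn,\hat X_{k/n}\Bigr)\hat\sigma^2_{k/n}.
\end{equation}

\section{The limit theorem under microstructure noise}\label{sec4}

The empirical counterparts of the quantities in Section~\ref{sec2} are
\[
\hat B^0_t=\hat J_t(1),\quad \hat B_t=\hat I_t(h),\quad \hat C=\hat J_1(h),\quad \hat D=\hat I_1(hh^T),\quad
\hat N_t=\hat B_t^0-\hat B_t^T\hat D^{-1}\hat C.
\]
(If $\hat D$ is singular, which happens with probability tending to zero, put $\hat D^{-1}=0$.) To describe the limit of $A_n(t)=n^{1/4}(\hat N_t-N_t)$, define $\gamma_s\ge0$ and $\ell_t(s)$ by
\begin{gather}
\gamma_s^2=\frac4{\psi_2^2}\Bigl(\Phi_{22}\kappa\sigma_s^4+2\Phi_{12}\frac{\sigma_s^2\omega^2}{\kappa}+\Phi_{11}\frac{\omega^4}{\kappa^3}\Bigr),\label{gamma}\\
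\ell_t(s)=1_{\{s\le t\}}-B_t^TD^{-1}h(s,X_s).\notag
\end{gather}
Let $W'$ be a Brownian motion on a further extension of the space, independent of $\F$ and of the noise. Recall that $A_n$ converges \emph{stably} to $A$ if $E[\chi\varphi(A_n)]\to E[\chi\varphi(A)]$ for all bounded $\F$-measurable $\chi$ and all bounded continuous $\varphi$. Taking $\chi=1$ gives weak convergence.

\begin{theorem}\label{main}
Under the assumptions of Section~\ref{sec3}, the process $A_n$ converges stably in $D[0,1]$ to
\begin{equation}\label{limit}
A(t)=\int_0^t\gamma_s\dd W'_s-B_t^TD^{-1}\int_0^1\gamma_s\,h(s,X_s)\dd W'_s .
\end{equation}
Given $\F$, the process $A$ is continuous, centred and Gaussian, with covariance
\begin{equation}\label{cov}
E[A(t)A(u)\mid\F]=\int_0^1\gamma_s^2\,\ell_t(s)\ell_u(s)\dd s .
\end{equation}
\end{theorem}

This is Theorem~1 of~\cite{vd}, with one correction. There the conditional law of $A$ is described through the process $\gamma_V\ell_t(V)-\int_0^1\gamma_s\ell_t(s)\dd s$, where $V$ is uniform on $[0,1]$. That process is not Gaussian, so only its covariance can be meant, and this covariance is
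\begin{equation}\label{printed}
\int_0^1\gamma_s^2\,\ell_t(s)\ell_u(s)\dd s-\int_0^1\gamma_s\ell_t(s)\dd s\int_0^1\gamma_s\ell_u(s)\dd s .
\end{equation}
The subtracted product vanishes when the path of $\gamma$ lies in the span of the paths $\sigma_i^2(\cdot,X_\cdot)$, for instance under the hypothesis of constant volatility. In general it does not vanish and has to be deleted. For example, take $d=1$, $h(s,x)=1+s$ and $\sigma\equiv1$. Then $\gamma$ is constant, $\ell_1(s)=1-\frac9{14}(1+s)$, and $\int_0^1\ell_1=\int_0^1\ell_1^2=\frac1{28}$. So $A(1)$ has variance $\gamma^2/28$, whereas \eqref{printed} gives $27\gamma^2/784$.

The slip is confined to the statement in~\cite{vd}. The limit obtained in the appendix of that paper has covariance \eqref{cov}, and the variance $s_t^2$ used there to standardise the tests is \eqref{cov} with $u=t$. We do not treat the companion result of~\cite{vd} on hypotheses for $\sigma$ rather than $\sigma^2$, which concerns a different statistic.

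\appendix
\section*{Appendix: Proof of Theorem~\ref{main}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We prove the following result on the sums \eqref{IJ}, from which Theorem~\ref{main} is deduced in a few lines at the end.

\begin{theorem}\label{weighted}
Assume \textup{(i)} and \textup{(ii)}. Let $f$ be a vector-valued $C^2$ function on $[0,1]\times\R$, and put $F_s=f(s,X_s)$. Then
\[
n^{1/4}\sup_{t\le1}\Bigl|\hat I_t(f)-\int_0^tF_s\dd s\Bigr|\pn0,
\]
and the process $n^{1/4}\bigl(\hat J_t(f)-\int_0^tF_s\sigma_s^2\dd s\bigr)$ converges stably in the Skorokhod space to $\int_0^tF_s\gamma_s\dd W'_s$.
\end{theorem}

\paragraph{Conventions.}
The letter $K$ denotes constants. For an array $(\xi_k)$ indexed by a subset of $\{1,\dots,n\}$, put
\[
\|\xi\|_p=\Bigl(\frac1n\sum_kE|\xi_k|^p\Bigr)^{1/p}.
\]
We write $\xi_k=O(r_n)$, respectively $\xi_k=o(r_n)$, if $\|\xi\|_p/r_n$ is bounded, respectively tends to zero, for every finite $p$. These symbols multiply in the usual way by H\"older's inequality, and they are preserved by conditional expectations. Since $E\max_k|\xi_k|^8\le n\|\xi\|_8^8$,
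\begin{equation}\label{max}
\xi_k=O(n^{-1/4})\quad\text{implies}\quad\max_k|\xi_k|\pn0 .
\end{equation}

We may assume that $a$ and $\sigma$ are bounded and that $f$ has compact support. Indeed, let $\Omega_c$ be the event that $|a|,|\sigma|,|X|\le c$ on $[0,1]$. Truncate $a$ and $\sigma$ at $\pm c$, and multiply $f$ by a smooth cutoff equal to one for $|x|\le c+1$. On $\Omega_c$ this changes neither $X$ nor the limits. It does not change the estimators there either, unless one of the averages $m^{-1}\sum_{j=1}^mU_{(k+j)/n}$ exceeds one in absolute value, and by \eqref{max} the probability of this tends to zero. Finally, $P(\Omega_c)\to1$ as $c\to\infty$.

We may also assume that $U_{(i-1)/n}=\Psi(\sqrt n\,\Delta_iW^*)$, where $W^*$ is a Brownian motion independent of $\F$ and $\Psi$ is the quantile function of the noise composed with the standard normal distribution function. This leaves the joint law of the noise and $\F$ unchanged. Let $(\G_t)$ be the augmented filtration generated by $(\F_t)$ and $W^*$, with $\G_t=\G_0$ for $t<0$, and write $E_k=E[\,\cdot\mid\G_{k/n}]$. The vector
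\[
e_i=\bigl(\sqrt n\,\Delta_iW,\;U_{(i-1)/n}/\omega\bigr)^T
\]
is $\G_{i/n}$-measurable and independent of $\G_{(i-1)/n}$. Its components are independent, with mean zero and variance one.

\begin{lemma}\label{doob}
Let $(\mathcal H_k)$ be a filtration, let $\xi_k$ be $\mathcal H_{k+2m}$-measurable, and put $\eta_k=E[\xi_k\mid\mathcal H_k]$. Then
\[
E\Bigl[\max_l\Bigl|\frac1n\sum_{k\le l}\xi_k\Bigr|^2\Bigr]^{1/2}\le Kn^{-1/4}\|\xi\|_2+\|\eta\|_2 .
\]
\end{lemma}

\begin{proof}
The $\eta_k$ contribute at most $\|\eta\|_2$. Along each residue class modulo $2m$, the variables $\xi_k-\eta_k$ are martingale differences. The Cauchy--Schwarz inequality over the $2m$ classes and Doob's inequality within each class give
\[
E\max_l\Bigl|\frac1n\sum_{k\le l}(\xi_k-\eta_k)\Bigr|^2\le\frac{2m}{n^2}\cdot4\sum_kE|\xi_k|^2=\frac{8m}n\|\xi\|_2^2.\qedhere
\]
\end{proof}

Call an array \emph{negligible} if $\max_l|n^{-3/4}\sum_{k\le l}\xi_k|\pn0$. Every array of order $o(n^{-1/4})$ is negligible. For $\G_{(k+2m)/n}$-measurable $\xi_k$, Lemma~\ref{doob} gives the rule announced in the Introduction:
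\begin{equation}\label{rule}
\text{if }\ \xi_k=o(1)\ \text{ and }\ E_k\xi_k=o(n^{-1/4}),\ \text{ then $(\xi_k)$ is negligible.}
\end{equation}

\paragraph{Freezing the coefficients.}
From now on $1\le k\le n-m$, and $T_k=[k/n,(k+m)/n]$ is the $k$th window. Set $a_s=\sigma_s=0$ for $s<0$. Let $\tilde a_k$ and $\tilde\sigma_k$ be the averages of $a$ and $\sigma$ over $[(k-m)/n,k/n]$, which are $\G_{k/n}$-measurable. For $s\in T_k$,
\[
|a_s-\tilde a_k|+|\sigma_s-\tilde\sigma_k|\le\delta_n(s):=\frac nm\int_{s-2m/n}^s\bigl(|a_u-a_s|+|\sigma_u-\sigma_s|\bigr)\dd u .
\]
The functions $\delta_n$ are uniformly bounded. By Lebesgue's differentiation theorem, on every path $\delta_n(s)\to0$ for almost all $s$. Each $s$ lies in at most $m+1$ windows, so Jensen's inequality and dominated convergence yield
\begin{equation}\label{leb}
\frac nm\int_{T_k}\delta_n(s)^2\dd s=o(1).
\end{equation}
Let $\alpha_t=\int_0^ta_s\dd s$ and $Y=Z-\alpha$, and define
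\[
\lambda_k=n^{1/4}\bigl(\tilde\sigma_k\overline W_k+\overline U_k\bigr),\qquad
\mu_k=\frac{n^{1/4}}m\sum_{j=1}^m\bigl\{\tilde\sigma_k(W_{(k+j)/n}-W_{k/n})+U_{(k+j)/n}\bigr\}.
\]
Then
\begin{equation}\label{freeze}
\begin{gathered}
n^{1/2}\,\overline\alpha_k=\tilde a_k\,n^{-1/2}\sum_{j=1}^mg_j+o(1),\qquad
n^{1/4}\,\overline Y_k=\lambda_k+o(1),\\
n^{1/4}(\hat X_{k/n}-X_{k/n})=\mu_k+o(1).
\end{gathered}
\end{equation}
Indeed, apart from a drift term of order $n^{-1/4}$ in the last relation, the errors have the form $n^{1/2}\int_{T_k}w(s)(a_s-\tilde a_k)\dd s$ or $n^{1/4}\int_{T_k}w(s)(\sigma_s-\tilde\sigma_k)\dd W_s$ with bounded deterministic $w$. They are $o(1)$ by \eqref{leb} and Burkholder's inequality.

Since $g_0=g_m=0$, summation by parts gives
\begin{equation}\label{lambda}
\lambda_k=m^{-1/2}\sum_{j=1}^mc_{k,j}^Te_{k+j},\qquad
c_{k,j}=m^{1/2}\bigl(n^{-1/4}\tilde\sigma_kg_j,\;n^{1/4}\omega(g_{j-1}-g_j)\bigr)^T,
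\end{equation}
and the $c_{k,j}$ are bounded. Thus $\lambda_k$, and likewise $\mu_k$, is a linear form in the components of $e_{k+1},\dots,e_{k+m+1}$, with $\G_{k/n}$-measurable coefficients bounded by $Km^{-1/2}$. Consequently
\begin{equation}\label{odd}
\lambda_k,\mu_k=O(1),\qquad E_k\lambda_k=E_k\mu_k=0,\qquad E_k[\mu_k\lambda_k^2]=O(m^{-1/2}).
\end{equation}
For the last relation, note that a product of three of these components has mean zero unless all three coincide. This leaves $O(m)$ terms, each of size $O(m^{-3/2})$.

Finally, by \eqref{kappa} and the regularity of $g$,
\[
q_n:=n^{-1/2}\sum_{j=1}^mg_j^2=\kappa\psi_2+o(n^{-1/4}),\qquad
b_n:=n^{1/2}E\,\overline U_k^{\,2}=\frac{\psi_1}\kappa\omega^2+o(n^{-1/4}),
\]
and $E_k\lambda_k^2=q_n\tilde\sigma_k^2+b_n$. We put
\[
f_k=F_{k/n},\qquad Q_k=\frac{\lambda_k^2-E_k\lambda_k^2}{q_n},\qquad
S_t=n^{-3/4}\sum_{k=1}^{\lfloor nt\rfloor-m}f_kQ_k .
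\]
Theorem~\ref{weighted} is the combination of the next two lemmas.

\begin{lemma}\label{reduce}
Uniformly in $t\in[0,1]$,
\[
n^{1/4}\Bigl(\hat I_t(f)-\int_0^tF_s\dd s\Bigr)\pn0,\qquad
n^{1/4}\Bigl(\hat J_t(f)-\int_0^tF_s\sigma_s^2\dd s\Bigr)-S_t\pn0 .
\]
\end{lemma}

\begin{proof}
We may take $f$ real-valued. Write $\hat f_k=f(k/n,\hat X_{k/n})$ and $f_k'=\partial_xf(k/n,X_{k/n})$. For a bounded process $H$ let
\[
\langle H\rangle_k=\frac{n^{1/2}}{q_n}\sum_{j=1}^mg_j^2\int_{(k+j-1)/n}^{(k+j)/n}H_s\dd s .
\]
This is the mean of $H$ under a probability density on $T_k$ bounded by $Kn/m$. In $n^{-1}\sum_{k=1}^{\lfloor nt\rfloor-m}\langle H\rangle_k$, the total weight of a time $s$ is at most one. It is zero for $s>t$, and exactly one for $m/n<s\le(\lfloor nt\rfloor-m)/n$. So this sum differs from $\int_0^tH_s\dd s$ by at most $Km/n$, and it suffices to show that the two arrays
\begin{equation}\label{two}
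\hat f_k-\langle F\rangle_k\qquad\text{and}\qquad\hat f_k\hat\sigma^2_{k/n}-\langle F\sigma^2\rangle_k-f_kQ_k
\end{equation}
are negligible.

On $T_k$ the increments $X_s-X_{k/n}$ have order $n^{-1/4}$ in every $L^p$, and their conditional means are bounded by $Km/n$. Taylor's formula and \eqref{freeze} therefore give
\begin{equation}\label{taylor}
\hat f_k-f_k=n^{-1/4}f_k'\mu_k+o(n^{-1/4}),\quad
\langle(F-f_k)^2\rangle_k=O(n^{-1/2}),\quad
E_k\langle F-f_k\rangle_k=O(n^{-1/2}).
\end{equation}
As $E_k\mu_k=0$, the first array in \eqref{two} satisfies \eqref{rule}.

For the second array, note that $\hat\omega^2-\omega^2=O(n^{-1/2})$, because $\Delta_iX=O(n^{-1/2})$ and the variables $(\Delta_iU)^2/2$ are $1$-dependent with mean $\omega^2$. Up to $o(n^{-1/4})$ we may thus replace $\hat\sigma^2_{k/n}$ by $v_k=(n^{1/2}\,\overline Z_k^{\,2}-b_n)/q_n$. By \eqref{freeze} and It\^o's isometry,
\begin{gather*}
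n^{1/2}\,\overline Z_k^{\,2}=n^{1/2}\,\overline Y_k^{\,2}+2n^{-1/4}\tilde a_k\Bigl(n^{-1/2}\sum_{j=1}^mg_j\Bigr)\lambda_k+o(n^{-1/4}),\\
n^{1/2}E_k\overline Y_k^{\,2}=q_nE_k\langle\sigma^2\rangle_k+b_n .
\end{gather*}
Using \eqref{freeze} once more, together with $E_k\lambda_k=0$, we obtain
\begin{equation}\label{v}
v_k=\tilde\sigma_k^2+Q_k+o(1),\qquad E_k\bigl[v_k-\langle\sigma^2\rangle_k\bigr]=o(n^{-1/4}).
\end{equation}
Also $\langle(\sigma^2-\tilde\sigma_k^2)^2\rangle_k=o(1)$ by \eqref{leb}. Now write
\[
\hat f_kv_k-\langle F\sigma^2\rangle_k-f_kQ_k
=f_k\bigl(v_k-\langle\sigma^2\rangle_k-Q_k\bigr)+(\hat f_k-f_k)v_k-\langle(F-f_k)\sigma^2\rangle_k .
\]
Each term on the right satisfies \eqref{rule}. For the first this follows from \eqref{v} and $E_kQ_k=0$. The second equals $n^{-1/4}f_k'\mu_k(\tilde\sigma_k^2+Q_k)+o(n^{-1/4})$, and \eqref{odd} applies. By the Cauchy--Schwarz inequality the third equals $\tilde\sigma_k^2\langle F-f_k\rangle_k+o(n^{-1/4})$, and \eqref{taylor} applies.
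\end{proof}

For the second lemma we use the following case of Jacod's theorem (see~\cite{jacod}, or Theorem~IX.7.28 in Jacod and Shiryaev~\cite{js}). Let $\mathbf W=(W,W^*)^T$, let $u$ be a bounded progressively measurable vector process, and let $\zeta_1,\dots,\zeta_n$ be random vectors, depending on $n$, such that $\zeta_i$ is $\G_{i/n}$-measurable and $E_{i-1}\zeta_i=0$. Suppose that
\begin{itemize}
\item[(J1)] $\sum_{i\le nt}E_{i-1}[\zeta_i\zeta_i^T]\pn\int_0^tu_su_s^T\dd s$ for every $t\in[0,1]$;
\item[(J2)] $\sum_{i\le nt}E_{i-1}[\zeta_i\,\Delta_i\mathbf W^T]\pn0$ for every $t\in[0,1]$;
\item[(J3)] $\sum_{i\le n}E|\zeta_i|^4\to0$;
\item[(J4)] $E_{i-1}[\zeta_i\,\Delta_iN']=0$ for every bounded $(\G_t)$-martingale $N'$ orthogonal to $\mathbf W$.
\end{itemize}
Then the process $\sum_{i\le nt}\zeta_i$ converges stably in the Skorokhod space to $\int_0^tu_s\dd W_s'$.

\begin{lemma}\label{clt}
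The process $S_t$ converges stably in the Skorokhod space to $\int_0^tF_s\gamma_s\dd W_s'$.
\end{lemma}

\begin{proof}
Expand $\lambda_k^2$ by means of \eqref{lambda}. The diagonal part of $f_kQ_k$, namely
\[
\frac{f_k}{mq_n}\sum_{j=1}^m\bigl\{(c_{k,j}^Te_{k+j})^2-|c_{k,j}|^2\bigr\},
\]
is conditionally centred and $O(m^{-1/2})$, so it is negligible by \eqref{rule}. The remaining part is
\[
R_k=\frac{2f_k}{mq_n}\sum_{1\le r<j\le m}e_{k+j}^T\,c_{k,j}c_{k,j-r}^T\,e_{k+j-r}=O(1).
\]
Terms whose index $k$ lies outside $\{1,\dots,n-m\}$ are read as zero below. Consider the martingale $M_i=n^{-3/4}\sum_kE_iR_k$. We have $E_iR_k=R_k$ for $k\le i-m$, and $E_iR_k=0$ for $k\ge i$. Hence
\[
M_i-n^{-3/4}\sum_{k\le i-m}R_k=n^{-3/4}\sum_{i-m<k<i}E_iR_k=O(n^{-1/4}),
\]
and by \eqref{max} we may replace $S_t$ by $M_{\lfloor nt\rfloor}$.

We check (J1)--(J4) for $\zeta_i=M_i-M_{i-1}$ and $u=F\gamma$. Since $\zeta_i$ is linear in $f$, polarisation allows us to take $f$ real-valued. The increment $\zeta_i$ collects the terms with $k+j=i$, so that
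\[
\zeta_i=n^{-1/2}e_i^TL_i,\qquad L_i=n^{-1/4}\sum_{r=1}^{m-1}\Lambda_{i,r}e_{i-r},\qquad
\Lambda_{i,r}=\frac2{mq_n}\sum_{j=r+1}^mf_{i-j}\,c_{i-j,j}c_{i-j,j-r}^T .
\]
The matrix $\Lambda_{i,r}$ is bounded and $\G_{(i-r-1)/n}$-measurable. Therefore $L_i$ is itself a sum of martingale differences. It is $\G_{(i-1)/n}$-measurable, and with $|\cdot|$ denoting the Euclidean norm of a vector or matrix,
\begin{equation}\label{L}
L_i=O(1),\qquad E_{i-m}L_i=0,\qquad E_{i-m}\Bigl[|L_i|^2-n^{-1/2}\sum_{r=1}^{m-1}|\Lambda_{i,r}|^2\Bigr]=0 .
\end{equation}

The first relation gives (J3). The vector $e_i$ is a centred, square-integrable function of $\Delta_i\mathbf W$, hence a stochastic integral with respect to $\mathbf W$ over $((i-1)/n,i/n]$. This gives (J4). The sum in (J2) is $n^{-1}\sum_{i\le nt}L_i^T$ times a fixed matrix. It tends to zero by \eqref{L} and Lemma~\ref{doob} with $\mathcal H_i=\G_{(i-m)/n}$. For the same reason, the sum in (J1) equals
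\begin{equation}\label{var}
\frac1n\sum_{i\le nt}|L_i|^2=\frac m{\sqrt n}\cdot\frac1{nm}\sum_{i\le nt}\sum_{r=1}^{m-1}|\Lambda_{i,r}|^2+o_p(1).
\end{equation}

It remains to find the limit of this Riemann sum, which we do path by path. Fix $s\in(0,1)$ with $\delta_n(s)\to0$, and let $i=\lceil ns\rceil$. For $1\le j\le m$ we have $s\in T_{i-j}$, so $\tilde\sigma_{i-j}\to\sigma_s$ and $f_{i-j}\to F_s$ uniformly in $j$. Put $c(x)=(\kappa^{1/2}\sigma_sg(x),-\kappa^{-1/2}\omega g'(x))^T$. By \eqref{lambda} and bounded convergence, for $y\in(0,1)$,
\[
\Lambda_{i,\lceil my\rceil}\longrightarrow\frac{2F_s}{\kappa\psi_2}\int_y^1c(x)c(x-y)^T\dd x
=\frac{2F_s}{\kappa\psi_2}
\begin{pmatrix}\kappa\sigma_s^2\phi_2(y)&\sigma_s\omega\phi_2'(y)\\-\sigma_s\omega\phi_2'(y)&\omega^2\phi_1(y)/\kappa\end{pmatrix}.
\]
Here we used $\phi_2'(y)=\int g'(x)g(x-y)\dd x=-\int g(x)g'(x-y)\dd x$. Since $\phi_2''=-\phi_1$ and $\phi_2'(0)=\phi_2(1)=0$, integration by parts gives $\int_0^1(\phi_2')^2=\Phi_{12}$ (an identity also noted in Koike~\cite{koike16}). By bounded convergence in $(s,y)$, the right side of \eqref{var} thus tends in probability to
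\[
\kappa\int_0^t\frac{4F_s^2}{\kappa^2\psi_2^2}\Bigl(\kappa^2\sigma_s^4\Phi_{22}+2\sigma_s^2\omega^2\Phi_{12}+\frac{\omega^4}{\kappa^2}\Phi_{11}\Bigr)\dd s=\int_0^tF_s^2\gamma_s^2\dd s .
\]
This is (J1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have the identity
\[
A_n(t)=n^{1/4}(\hat B_t^0-B_t^0)-B_t^TD^{-1}\,n^{1/4}(\hat C-C)-n^{1/4}\bigl(\hat B_t^T\hat D^{-1}-B_t^TD^{-1}\bigr)\hat C .
\]
Theorem~\ref{weighted} shows that $\hat C=O_p(1)$, and that $\hat D-D$ and $\sup_t|\hat B_t-B_t|$ are $o_p(n^{-1/4})$. As $D$ is almost surely invertible, the last term tends to zero in probability, uniformly in $t$.

Now apply Theorem~\ref{weighted} with $f=(1,h^T)^T$. The convergence is stable, so it holds jointly with the continuous $\F$-measurable process $b(t)=D^{-1}B_t$. The map $(y^0,y,b)\mapsto y^0(\cdot)-b(\cdot)^Ty(1)$ is continuous at continuous paths. Hence $A_n$ converges stably to \eqref{limit}. Given $\F$, the variable $A(t)$ is the Wiener integral of $\gamma_s\ell_t(s)$ with respect to $W'$, so $A$ is centred Gaussian with covariance \eqref{cov}.
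\end{proof}

\end{document}
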